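\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ID}{\mathrm{ID}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\ch}{\rightsquigarrow}

\begin{document}

\title[Products of idempotents over integral domains]{Idempotent generation of singular matrices over an integral domain is governed by an algorithm on ideals}
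\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a problem of long standing to characterise the integral domains over which every singular $n\times n$ matrix is a product of idempotents. Ruitenburg gave an answer for B\'ezout domains. We give one for all integral domains and every $n\geq 2$.

For $n\geq 3$, the domains in question are exactly the Pr\"ufer domains $R$ with $\SK_1(R)=0$ in which every non-zero two-generated ideal can be enlarged to $R$ by finitely many steps $I\mapsto I+aI^{-1}$, where $a\in I$. For $n=2$ the vanishing of $\SK_1(R)$ is replaced by a stronger condition on elementary matrices. Hence the case $n=2$ implies all the others, and the cases $n\geq 3$ are equivalent. We show by example that the condition on ideals cannot be omitted, so that Ruitenburg's theorem does not extend to Pr\"ufer domains.
\end{abstract}

\maketitle

\section{Introduction}

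Let $R$ be an integral domain and let $n\geq 2$. The singular $n\times n$ matrices over $R$ form a semigroup, and $R$ is said to have {\em property} $\ID_n$ if this semigroup is generated by its idempotents. Following Howie's work on transformations of a finite set \cite{howie}, Erdos \cite{erdos} proved that fields have $\ID_n$ for all $n$. Laffey \cite{laffey} did the same for Euclidean domains, and Fountain \cite{fountain} studied the question for principal ideal domains. From this work comes the problem of characterising the integral domains with $\ID_n$; see \cite{cz1,sz} for its history.

There is a companion property for invertible matrices. We say that $R$ has $\GE_n$ if $\SL_n(R)$ coincides with its subgroup $E_n(R)$ generated by the elementary transvections. The stable version of $\GE_n$ is the vanishing of the group $\SK_1(R)=\varinjlim \SL_n(R)/E_n(R)$. Recall that $R$ is {\em B\'ezout} if its finitely generated ideals are principal, and {\em Pr\"ufer} if its non-zero finitely generated ideals are invertible. The main general results in the literature are the following. The first is due to Ruitenburg \cite{ruitenburg}, with the reduction to $n=2$ coming from \cite{laffey,sz}, and the second to Cossu and Zanardo \cite{cz1}.

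\begin{prop}\label{prop:known} Let $R$ be an integral domain.
\begin{enumerate}
\item[(i)] If $R$ is B\'ezout, then the following are equivalent: $\ID_2$; $\GE_2$; $\ID_n$ for all $n$; $\GE_n$ for all $n$.
\item[(ii)] If $R$ has $\ID_2$, then $R$ is Pr\"ufer and has $\GE_2$.
\end{enumerate}
\end{prop}

Salce and Zanardo \cite{sz} conjectured that $\ID_2$ forces $R$ to be B\'ezout. Our subject is not that conjecture but the problem from which it arose, with no restriction on the domain. Proposition~\ref{prop:known} leaves three things undecided. It gives no characterisation outside the B\'ezout case. It does not say whether, in general, $\ID_2$ implies $\ID_n$. Nor does it say whether the necessary conditions in (ii) are sufficient, a possibility raised by Cossu and Zanardo at the end of \cite{cz2}.

We settle all three. If $I$ is an invertible ideal of $R$ and $a\in I$, then $I+aI^{-1}$ is an ideal of $R$ containing $I$. Let us say that a Pr\"ufer domain $R$ is {\em linked} if every non-zero two-generated ideal can be enlarged to $R$ by finitely many steps of this kind. (The name refers to the ideal $aI^{-1}=(aR:I)$, which is linked to $I$ by $a$.) In Theorem~\ref{thm:main} we prove that, for any $n\geq 3$, an integral domain has $\ID_n$ if and only if it is a linked Pr\"ufer domain with $\SK_1(R)=0$, and we give the corresponding criterion for $n=2$. It follows that over every integral domain
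\[\ID_2\ \Rightarrow\ \ID_3\ \Leftrightarrow\ \ID_4\ \Leftrightarrow\ \ID_5\ \Leftrightarrow\ \cdots.\]
Each of these properties passes to overrings, and forces every finitely generated ideal to be two-generated. In Theorem~\ref{thm:example} we construct a Pr\"ufer domain having $\GE_n$ for all $n$ and $\ID_n$ for none.

Our argument has a parallel in the work of Gould and Yang \cite{gy}. To compute a maximal subgroup of the free idempotent generated semigroup over the endomorphisms of a free $G$-act, they express products of idempotents through the sandwich matrix of a $\mathcal{D}$-class. They show that every element of $G$ occurs as an entry of this matrix, and that any two entries of equal value can be connected, so that only the value of an entry matters and not its position. In Section~\ref{sec:prelim} we set up two analogous questions for matrices of rank $n-1$, with inclusions of lattices in the role of group elements. The question of position turns out to be one about elementary matrices, much as in \cite{ruitenburg}; connections through identity entries are also used in \cite{bmm,dg}. The new difficulty is that not every value need occur as an entry. Section~\ref{sec:linked} shows that being linked is exactly what is needed for every value to be a product of those that do occur, whatever the size of the matrices. The example is given in Section~\ref{sec:example}.

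\section{Preliminaries: lattices, corank 1 idempotents and sandwich entries}\label{sec:prelim}

Let $R$ be an integral domain with field of fractions $F$. We fix $n\geq 2$ and put $m=n-1$. Matrices act on rows, so that maps are composed from left to right, and $1_k$ is the $k\times k$ identity matrix. For $n=2$ our first lemma is in \cite{cz1}.

\begin{lem}\label{lem:prufer} If $R$ has $\ID_n$, then $R$ is Pr\"ufer.
\end{lem}
\begin{proof} It suffices to show that each non-zero ideal $I=(a,b)$ is projective. The block diagonal matrix $A$ with blocks $\left(\begin{smallmatrix}a&0\\ b&0\end{smallmatrix}\right)$ and $1_{n-2}$ has rank $m$, and its image is isomorphic to $I\oplus R^{n-2}$. Write $A=e_1\cdots e_k$, where the $e_i$ are non-identity idempotents. Then $0\neq\ker e_1\subseteq \ker A$. Since $\ker A$ has rank $1$ and $R^n/\ker e_1$ is torsion-free, the two kernels coincide. Thus $R^nA\cong R^ne_1$ is projective, and so is $I$.
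\end{proof}

From now until the statement of Theorem~\ref{thm:main}, $R$ is Pr\"ufer. We write $\cI$ for the group of non-zero finitely generated fractional ideals of $R$, and we use the following standard facts, for which see \cite{fs}. Finitely generated torsion-free $R$-modules are projective, and are direct sums of copies of members of $\cI$. For $I,J\in\cI$ we have $I\cap J=IJ(I+J)^{-1}$ and so
\begin{equation}\label{eq:sum}
I\oplus J\cong (I+J)\oplus IJ(I+J)^{-1}.
\end{equation}
Every overring of $R$, that is, every ring between $R$ and $F$, is Pr\"ufer and is flat over $R$.

A {\em lattice} is a finitely generated $R$-submodule $P$ of $F^m$ which spans $F^m$. Its {\em determinant} $\det P\in\cI$ is generated by the determinants of the $m\times m$ matrices with rows in $P$. Let $\cX$ be the set of $n\times m$ matrices of rank $m$ over $F$. Each $X\in\cX$ determines the lattice $\lat{X}=R^nX$.

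An idempotent $e\in M_n(R)$ of rank $m$ factorises over $F$ as $e=XY$, where $X\in\cX$ and $YX=1_m$. For such idempotents $e_i=X_iY_i$ we have
\[e_1e_2\cdots e_k=X_1(Y_1X_2)(Y_2X_3)\cdots(Y_{k-1}X_k)Y_k,\]
and the bracketed factors are the {\em sandwich entries} of the product. Each pair $(X_i,Y_i)$ may be replaced by $(X_ig,g^{-1}Y_i)$ with $g\in\mathrm{GL}_m(F)$. If the product has rank $m$, we can use this freedom to make every entry equal to $1_m$, which says that $X_i=e_iX_{i+1}$. The values of the entries are then recorded by the inclusions $\lat{X_i}\subseteq\lat{X_{i+1}}$. Accordingly, for $X,X'\in\cX$ we write
\[X\to X'\quad\mbox{if}\quad X=eX'\mbox{ for some idempotent $e\in M_n(R)$ of rank $m$,}\]
and we denote the transitive closure of $\to$ by $\to^*$.

We first find which inclusions occur. Let $X\in\cX$, let $P=\lat{X}$ and let $L=(\det P)^{-1}$. A {\em completion} of $X$ is a column $u$ over $F$ such that the square matrix $[X|u]$ has determinant $1$ and $R^n[X|u]=P\oplus L$. Notice that if $[X|u]$ has determinant $1$ and $R^n[X|u]=P\oplus L'$ for some $L'$, then $L'=L$, by comparing determinants.

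\begin{lem}\label{lem:entries} With $X$, $P$ and $L$ as above, the following hold.
\begin{enumerate}
\item[(i)] There is a completion $u$ of $X$. The completions of $X$ are then the columns $u+Xv$, where $v$ is a column with $Pv\subseteq L$.
\item[(ii)] We have $X\to X'$ if and only if $X'=X+ux$ for some completion $u$ of $X$ and some row $x\in F^m$. In this case $\lat{X'}=P+Lx$.
\end{enumerate}
\end{lem}
\begin{proof} (i) Since $P$ is projective, $R^n=M\oplus K$, where $K$ is the kernel of $X$ and $X$ maps $M$ isomorphically onto $P$. Choose a column $u\neq 0$ with $Mu=0$. Then $Ku\neq 0$ and $R^n[X|u]=P\oplus Ku$, so that a suitable multiple of $u$ is a completion. If $u$ is a completion, then the matrices $[X|u']$ of determinant $1$ are the products $[X|u]\left(\begin{smallmatrix}1_m&v\\0&1\end{smallmatrix}\right)$. The second factor maps $P\oplus L$ onto itself exactly when $Pv\subseteq L$.

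(ii) Let $u$ be a completion and put $g=[X|u]$. As $\diag(1_m,0)$ maps $R^ng=P\oplus L$ into itself, the idempotent $e=g\diag(1_m,0)g^{-1}$ lies in $M_n(R)$. We have $eX=X$ and $eu=0$, so that $e(X+ux)=X$. Further, $X+ux=g\left(\begin{smallmatrix}1_m\\ x\end{smallmatrix}\right)$ has rank $m$, and its lattice is $P+Lx$.

Conversely, let $X=eX'$, so that $eX=X$. Choose a column $u\neq 0$ with $eu=0$. Then $g=[X|u]$ is invertible, and we may scale $u$ so that $\det g=1$. Since $g^{-1}eg=\diag(1_m,0)$ maps $R^ng$ into itself, we have $R^ng=R^nX\oplus R^nu$, and $u$ is a completion. Finally $e(X'-X)=0$, so $X'-X=ux$ for some row $x$.
\end{proof}

Taking $x=0$ shows that $\to$ is reflexive.

\begin{lem}\label{lem:criterion} The domain $R$ has $\ID_n$ if and only if $X\to^*X'$ for all $X,X'\in\cX$ with $\lat{X}\subseteq\lat{X'}$.
\end{lem}
\begin{proof} Suppose that $R$ has $\ID_n$ and that $\lat{X}\subseteq\lat{X'}$. Then $X=BX'$ for some $B\in M_n(R)$. Choose an idempotent $e\in M_n(R)$ of rank $m$ with $eX'=X'$. The singular matrix $Be$ is a product $e_1\cdots e_k$ of non-identity idempotents, and $X=e_1\cdots e_kX'$. Since $X$ has rank $m$, so do all the $e_i$ and all the $e_i\cdots e_kX'$. Hence $X\to^*X'$.

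For the converse, first let $A\in M_n(R)$ have rank $m$. The submodule $F^nA\cap R^n$ is a direct summand of $R^n$, the quotient being torsion-free. Let $e=X'Y$ be an idempotent with this image, so that $Ae=A$. Put $X=AX'$. Then $XY=A$, so $X\in\cX$, and $\lat{X}\subseteq\lat{X'}$. By hypothesis $X=BX'$ for some product of idempotents $B$, whence $A=BX'Y=Be$.

Now let $A$ have rank $r<m$. Its kernel is a direct summand of $R^n$, so we can write $R^n=M\oplus K$, where $K$ has rank $1$ and $KA=0$. Choose $w\in R^n\setminus F^nA$. Let $B$ agree with $A$ on $M$ and embed $K$ in $Rw$. Then $B$ has rank $r+1$ and $A=eB$, where $e$ is the projection onto $M$ along $K$. Downward induction on $r$ completes the proof.
\end{proof}

We turn to the question of position. For a lattice $P$, with $L=(\det P)^{-1}$, let
\[\Gamma(P)=\{h\in\SL_n(F):(P\oplus L)h=P\oplus L\},\]
and let $E(P)$ be the subgroup of $\Gamma(P)$ generated by the two groups
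\[U^+=\left\{\begin{pmatrix}1_m&v\\0&1\end{pmatrix}:Pv\subseteq L\right\}\quad\mbox{and}\quad
U^-=\left\{\begin{pmatrix}1_m&0\\x&1\end{pmatrix}:Lx\subseteq P\right\}.\]
If $n=2$, then a lattice is just an element $I$ of $\cI$. In this case
\[\Gamma(I)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}: a,d\in R,\ b\in I^{-2},\ c\in I^2,\ ad-bc=1\right\},\]
and $E(I)$ is generated by the upper and lower unitriangular matrices in $\Gamma(I)$. In particular, $\Gamma(R)=\SL_2(R)$ and $E(R)=E_2(R)$.

\begin{lem}\label{lem:position} Let $X,X'\in\cX$ have the same lattice $P$, and let $u,u'$ be completions of $X,X'$ respectively. Then $X\to^*X'$ if and only if $[X|u]^{-1}[X'|u']\in E(P)$. Consequently, $\to^*$ is symmetric on the set of matrices with lattice $P$, and it relates every two of them if and only if $E(P)=\Gamma(P)$.
\end{lem}
\begin{proof} The completed matrices with lattice $P$ are precisely the elements of the coset $[X|u]\Gamma(P)$. By Lemma~\ref{lem:entries}, right multiplication by $U^+$ effects exactly the changes of completion. Right multiplication by an element of $U^-$ replaces $[X|u]$ by $[X+ux|u]$, where $Lx\subseteq P$; as the completion varies, these replacements effect exactly the moves $\to$ which preserve the lattice. Lattices can only increase along a sequence of moves, so every move in a sequence from $X$ to $X'$ preserves the lattice. The result follows.
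\end{proof}

\section{Linked Pr\"ufer domains}\label{sec:linked}

For $N,I\in\cI$, an {\em $N$-step} is a passage from $I$ to $I+\lambda NI^{-1}$, where $\lambda\in F$. We write $I\ch_NJ$ if $J$ can be reached from $I$ by a finite, possibly empty, sequence of $N$-steps, and we omit the subscript when $N=R$. If $I+\lambda I^{-1}\subseteq R$, then $\lambda\in I$. Thus $R$ is linked if and only if $I\ch R$ for every non-zero two-generated ideal $I\subseteq R$.

\begin{lem}\label{lem:necessary} If $R$ has $\ID_n$, then $R$ is linked.
\end{lem}
\begin{proof} Let $I\subseteq R$ be non-zero and two-generated. The lattices $I\oplus R^{m-1}$ and $R^m$ can be generated by $n$ elements, so they are the lattices of members of $\cX$. By Lemmas~\ref{lem:criterion} and \ref{lem:entries}, they are joined by a chain of lattices in which $P_{i+1}=P_i+(\det P_i)^{-1}x_i$. Each $P_i$ lies between $I\oplus R^{m-1}$ and $R^m$, so $P_i=I_i\oplus R^{m-1}$ with $I_i=\det P_i$. Projecting onto the first coordinate, we see that $I_{i+1}=I_i+\lambda_iI_i^{-1}$ for some $\lambda_i\in F$.
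\end{proof}

For the converse we must join arbitrary pairs of lattices, knowing only how to join two-generated ideals to $R$. This takes several stages.

Let $\fa$ be an ideal of $R$. We call $N\in\cI$ {\em trivial modulo} $\fa$ if $N/\fa N\cong R/\fa$ or, equivalently, if $\nu N^{-1}+\fa=R$ for some $\nu\in N$. Such $N$ form a subgroup of $\cI$, and they remain trivial modulo any larger ideal. An invertible ideal of $R$ which is comaximal with $\fa$ is trivial modulo $\fa$.

\begin{lem}\label{lem:steps} Let $I,J,K,N,N'\in\cI$, with $I\subseteq J$.
\begin{enumerate}
\item[(i)] There is an $N$-step from $I$ to $J$ if and only if $J/I$ is a homomorphic image of $NI^{-1}$.
\item[(ii)] If $I\ch_NJ$, then $I\oplus NI^{-1}\cong J\oplus NJ^{-1}$.
\item[(iii)] If $I\ch_NJ$ and $N'N^{-1}$ is trivial modulo $IJ^{-1}$, then $I\ch_{N'}J$.
\item[(iv)] We have $I\ch_NJ$ if and only if $IK\ch_{NK^2}JK$.
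\end{enumerate}
\end{lem}
\begin{proof} (i) By projectivity, a homomorphism $NI^{-1}\to J/I$ lifts to one into $J$, and the latter is multiplication by some $\lambda\in F$.

(ii) If $J=I+\lambda NI^{-1}$, then $(y,z)\mapsto y+\lambda z$ maps $I\oplus NI^{-1}$ onto $J$. This map splits, and taking second exterior powers shows that its kernel is isomorphic to $NJ^{-1}$. Now use induction on the number of steps.

(iii) Put $\fa=IJ^{-1}$. Each factor $I_{i+1}/I_i$ of a chain from $I$ to $J$ is annihilated by $\fa$, and $NI_i^{-1}$ and $N'I_i^{-1}$ become isomorphic on tensoring with $R/\fa$. So (i) applies.

(iv) Multiply each term of the chain by $K$ or by $K^{-1}$.
\end{proof}

\begin{lem}\label{lem:twogen} If $R$ is linked, then every member of $\cI$ is two-generated.
\end{lem}
\begin{proof} By induction, it is enough to consider $\fb=(x,y,z)$ with $x\neq 0$. Put $\fc=(x,y)\fb^{-1}$. Since $\fc+z\fb^{-1}=R$, there is $\mu\in\fb^{-1}$ with $1-\mu z\in\fc$. If $\mu=0$, then $\fc=R$ and $\fb=(x,y)$. Otherwise $B=\mu\fb$ is an ideal of $R$ which is isomorphic to $\fb$ and comaximal with $\fc$. The product $B\fc=\mu(x,y)$ is two-generated, so there is a chain of $R$-steps $B\fc=I_0,I_1,\ldots,I_k=R$.

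Put $B_i=I_i+B$ and $C_i=I_i+\fc$, so that $B_0=B$ and $B_k=R$. Locally one of $B$ and $\fc$ is the unit ideal, and it follows that $I_i=B_iC_i$. Now $B_{i+1}/B_i$ is a homomorphic image of $I_{i+1}/I_i$, and hence of $I_i^{-1}=C_i^{-1}B_i^{-1}$. By Lemma~\ref{lem:steps}(i) there is a $C_i^{-1}$-step from $B_i$ to $B_{i+1}$. But $C_i$ is comaximal with $B$, and $B\subseteq B_iB_{i+1}^{-1}$, so Lemma~\ref{lem:steps}(iii) gives $B_i\ch B_{i+1}$. Therefore $B\ch R$. By Lemma~\ref{lem:steps}(ii) we have $B\oplus B^{-1}\cong R^2$, and $B$ is two-generated.
\end{proof}

Recall that $R$ has the {\em Steinitz property} if $I\oplus J\cong R\oplus IJ$ for all $I,J\in\cI$. In this case, a finitely generated projective module of rank $k\geq 1$ is the direct sum of $R^{k-1}$ and its $k$th exterior power.

\begin{lem}\label{lem:steinitz} If $R$ is linked, then $R$ has the Steinitz property.
\end{lem}
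\begin{proof} Let $I,J\in\cI$. By Lemma~\ref{lem:twogen} we can write $I=(x,y)$. Choose $p,q\in I^{-1}$ with $xp+yq=1$, where by symmetry we may suppose that $p\neq 0$. Then $\fa=pI$ is an ideal of $R$ with $yI^{-1}+\fa=R$. Thus $\fa\cong I$, and $\fa$ is trivial modulo itself. In the same way, choose an ideal $\fb\cong J$ which is trivial modulo itself.

Put $\fe=\fa+\fb$ and $N=\fa\fb$. Then $N$ is trivial modulo $\fe$. As $\fe$ is two-generated, we have $\fe\ch R$, and so $\fe\ch_NR$ by Lemma~\ref{lem:steps}(iii). From (\ref{eq:sum}) and Lemma~\ref{lem:steps}(ii),
\[I\oplus J\cong\fa\oplus\fb\cong\fe\oplus N\fe^{-1}\cong R\oplus N\cong R\oplus IJ.\qedhere\]
\end{proof}

The Steinitz property now allows us to remove any twist $N$, at the cost of one extra step.

\begin{lem}\label{lem:twist} If $R$ is linked, then $I\ch_NJ$ for all $I,J,N\in\cI$ with $I\subseteq J$.
\end{lem}
\begin{proof} By Lemma~\ref{lem:steps}(iv) we may suppose that $J=R$. By Lemma~\ref{lem:steinitz}, the module $N^{-1}I\oplus N$ has a free direct summand of rank $1$. A generator $(\lambda,\nu)$ of this summand satisfies
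\[\lambda NI^{-1}+\nu N^{-1}=R.\]
Hence $I_1=I+\lambda NI^{-1}$ is an ideal of $R$, reached from $I$ by an $N$-step, and $N$ is trivial modulo $I_1$. We have $I_1\ch R$ by Lemma~\ref{lem:twogen}, and so $I_1\ch_NR$ by Lemma~\ref{lem:steps}(iii).
\end{proof}

\begin{lem}\label{lem:lattices} Suppose that $R$ is linked. If $X\in\cX$ and $Q$ is a lattice containing $\lat{X}$, then $X\to^*X''$ for some $X''\in\cX$ with $\lat{X''}=Q$.
\end{lem}
\begin{proof} Put $P=\lat{X}$. Adjoining the generators of $Q$ one at a time, we may suppose that $Q=P+Rq$. Then $Q/P\cong R/\fb$, where $\fb=\{a\in R:aq\in P\}$. As $Q/P$ is a finitely presented torsion module, $\fb\in\cI$.

For $I\in\cI$ with $\fb\subseteq I\subseteq R$, let $P_I=P+Iq$. Then $Q/P_I\cong R/I$. The zeroth Fitting ideal of $Q/P_I$ is $(\det P_I)(\det Q)^{-1}$, as one sees locally, where both lattices are free. Hence $\det P_I=I\det Q$. Put $N=(\det Q)^{-1}$. If $I'=I+\lambda NI^{-1}\subseteq R$, then
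\[P_{I'}=P_I+(\det P_I)^{-1}(\lambda q).\]
So, by Lemma~\ref{lem:entries}, any matrix with lattice $P_I$ can be moved to one with lattice $P_{I'}$. Since $\fb\ch_NR$ by Lemma~\ref{lem:twist}, and since $P_{\fb}=P$ and $P_R=Q$, we are done.
\end{proof}

\begin{cor}\label{cor:both} The domain $R$ has $\ID_n$ if and only if $R$ is linked and $E(P)=\Gamma(P)$ for every lattice $P$ in $F^{m}$.
\end{cor}
\begin{proof} If $R$ has $\ID_n$, then it is linked by Lemma~\ref{lem:necessary}. By Lemmas~\ref{lem:twogen} and \ref{lem:steinitz}, every lattice can then be generated by $n$ elements, and so has the form $\lat{X}$. Lemmas~\ref{lem:criterion} and \ref{lem:position} give $E(P)=\Gamma(P)$.

Conversely, let $\lat{X}\subseteq\lat{X'}$. By Lemma~\ref{lem:lattices} we have $X\to^*X''$ with $\lat{X''}=\lat{X'}$, and $X''\to^*X'$ by Lemma~\ref{lem:position}. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

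It remains to simplify the condition on the groups $E(P)$.

\begin{lem}\label{lem:untwist} Let $R$ be linked and let $n\geq 3$. Then $E(P)=\Gamma(P)$ for every lattice $P$ in $F^m$ if and only if $\SL_n(R)=E_n(R)$.
\end{lem}
\begin{proof} For necessity, take $P=R^m$. For sufficiency, let $P$ be a lattice and $L=(\det P)^{-1}$. By Lemma~\ref{lem:steinitz} we can write $P=P_1\oplus P_2$, where $P_1\cong R$ and $P_2\oplus L\cong R^m$. We regard a map between two of the summands $P_1,P_2,L$ as an endomorphism of $P\oplus L$, vanishing on the other summands.

If $\varphi:P_1\to L$ and $\psi:L\to P_2$, then $1+\varphi\in U^+$, $1+\psi\in U^-$ and
\[(1+\varphi)(1+\psi)(1-\varphi)(1-\psi)=1+\varphi\psi.\]
Because $L$ is invertible, every map $P_1\to P_2$ is a sum of maps $\varphi\psi$. The same holds with $P_1$ and $P_2$ exchanged. Thus $E(P)$ contains $1+\theta$ for every $\theta:P_1\to P_2\oplus L$ and every $\theta:P_2\oplus L\to P_1$.

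Choose a basis of $P\oplus L$ consisting of a generator of $P_1$ followed by a basis of $P_2\oplus L$. This identifies $\Gamma(P)$ with $\SL_n(R)$, and $E(P)$ contains all the elementary transvections in the first row and the first column. These generate $E_n(R)$.
\end{proof}

A commutative ring has {\em stable rank at most $k$} if, whenever $a_1,\ldots,a_k,c$ generate the unit ideal, so do $a_1+r_1c,\ldots,a_k+r_kc$ for suitable $r_1,\ldots,r_k$. We need the stability theorem of Bass \cite{bass} and Vaserstein \cite{vaserstein} in the following form. If $R$ has stable rank at most $2$, then $\SL_n(R)\to\SK_1(R)$ is onto for $n\geq 2$, and its kernel is $E_n(R)$ for $n\geq 3$.

\begin{lem}\label{lem:stable} If $R$ is linked, then $R$ has stable rank at most $2$.
\end{lem}
\begin{proof} Let $I=(a_1,a_2)$ and suppose that $I+cR=R$. If $I=0$, then $c$ is a unit and there is nothing to prove. Otherwise $I\ch R$. By induction on the number of steps, it suffices to show that an ideal $I'=I+\lambda I^{-1}\subseteq R$ has a pair of generators congruent to $a_1,a_2$ modulo $c$.

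As $I'/I$ is annihilated by $I$, multiplication by $c$ maps it onto itself, so that $I'=I+c\lambda I^{-1}$. Choose $b_1,b_2\in I^{-1}$ with $a_1b_1+a_2b_2=1$. Then $\lambda b_1,\lambda b_2\in R$, and the elements
\[a_1'=a_1-c\lambda b_2\quad\mbox{and}\quad a_2'=a_2+c\lambda b_1\]
lie in $I'$. They generate $I'$, since for $y\in I$ and $z\in I^{-1}$ we have
\[y=(yb_1)a_1'+(yb_2)a_2'\quad\mbox{and}\quad c\lambda z=-(za_2)a_1'+(za_1)a_2'.\qedhere\]
\end{proof}

\begin{thm}\label{thm:main} Let $R$ be an integral domain.
\begin{enumerate}
\item[(i)] For any $n\geq 3$, every singular $n\times n$ matrix over $R$ is a product of idempotents if and only if $R$ is a linked Pr\"ufer domain and $\SK_1(R)=0$.
\item[(ii)] Every singular $2\times 2$ matrix over $R$ is a product of idempotents if and only if $R$ is a linked Pr\"ufer domain and $E(I)=\Gamma(I)$ for every invertible ideal $I$.
\item[(iii)] The properties $\ID_n$ for $n\geq 3$ are all equivalent, and are implied by $\ID_2$.
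\item[(iv)] If $R$ has $\ID_n$ for some $n\geq 2$, then its finitely generated ideals are two-generated, it has the Steinitz property, and its stable rank is at most $2$.
\end{enumerate}
\end{thm}
\begin{proof} By Lemma~\ref{lem:prufer} we may suppose that $R$ is Pr\"ufer. Part (ii) is the case $n=2$ of Corollary~\ref{cor:both}; here it does not matter whether $I$ ranges over fractional or integral ideals, since $E(I)$ and $\Gamma(I)$ are conjugated by a diagonal matrix when $I$ is rescaled. Part (iv) follows from Lemmas~\ref{lem:necessary}, \ref{lem:twogen}, \ref{lem:steinitz} and \ref{lem:stable}.

If $R$ is linked and $n\geq 3$, then by Lemma~\ref{lem:stable} and the stability theorem, $\SL_n(R)=E_n(R)$ if and only if $\SK_1(R)=0$. With Corollary~\ref{cor:both} and Lemma~\ref{lem:untwist}, this proves (i).

Finally, the criterion in (i) does not involve $n$. If $R$ has $\ID_2$, then it is linked and $\SL_2(R)=E_2(R)$. As $\SL_2(R)$ maps onto $\SK_1(R)$, the latter is trivial, and (iii) follows.
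\end{proof}

For instance, the Pr\"ufer domains of Sch\"ulting \cite{schulting} and Swan \cite{swan}, which have finitely generated ideals needing more than two generators, have $\ID_n$ for no $n\geq 2$.

\begin{cor}\label{cor:overrings} If an integral domain $R$ has $\ID_n$, then so does every overring $S$ of $R$. In particular, $\SK_1(S)=0$.
\end{cor}
\begin{proof} Let $X,X'\in\cX$ satisfy $S^nX\subseteq S^nX'$. The module $T=R^nX\cap R^nX'$ is a lattice over $R$, since it is isomorphic to the kernel of the split surjection $R^nX\oplus R^nX'\to R^nX+R^nX'$. By Theorem~\ref{thm:main}(iv), $T=R^nX''$ for some $X''\in\cX$. Lemma~\ref{lem:criterion} gives $X''\to^*X$ and $X''\to^*X'$ over $R$, and hence over $S$. By flatness $S^nX''=S^nX\cap S^nX'=S^nX$, so that $X\to^*X''$ over $S$, by Lemma~\ref{lem:position}. Thus $X\to^*X'$ over $S$, and Lemma~\ref{lem:criterion} applies to $S$. The last assertion follows from Theorem~\ref{thm:main}.
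\end{proof}

\section{A Pr\"ufer domain that is not linked}\label{sec:example}

We begin by explaining why the condition on ideals is not visible in the familiar cases.

\begin{lem}\label{lem:automatic} A Pr\"ufer domain is linked if it is B\'ezout, or has Krull dimension at most $1$, or has Noetherian maximal spectrum.
\end{lem}
\begin{proof} Let $I\subseteq R$ be an invertible ideal. One step takes $I$ to $R$ exactly when $I$ is trivial modulo itself. This is so if $I$ is principal, and also if $R/I$ has dimension $0$, since invertible modules over such a ring are free. For the last case, let $\fm$ be a maximal ideal containing $I$, and choose $a\in I$ generating $I$ locally at $\fm$. Then $I+aI^{-1}\not\subseteq\fm$. Thus each step can be made to shrink the closed set of maximal ideals containing $I$, and the process must terminate at $R$.
\end{proof}

As an illustration, let $D=\mathbb{Z}[\sqrt{-5}]$, let $\fp$ be the maximal ideal of $\mathbb{Q}(\sqrt{-5})[t]_{(t)}$, and let $R=D+\fp$. This is a Pr\"ufer domain of dimension $2$. As $\fp$ lies in its Jacobson radical, $R$ has the same maximal spectrum as $D$, and $\SK_1(R)$ embeds in $\SK_1(D)$, which is trivial \cite{bms}. So $R$ has $\ID_n$ for all $n\geq 3$. It does not have $\ID_2$, since its retract $D$ does not have $\GE_2$ \cite{cohn}. Thus the implication in Theorem~\ref{thm:main}(iii) is strict. Notice also that if $\fn$ is a non-principal ideal of $D$, then $t\fn R$ is not trivial modulo $\fp$, and so needs more than one step to reach $R$.

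The domain we are going to construct will satisfy all the conditions on elementary matrices in Theorem~\ref{thm:main}, for the following reason.

\begin{lem}\label{lem:sr1} Let $R$ be a Pr\"ufer domain of stable rank $1$ with the Steinitz property. Then $E(I)=\Gamma(I)$ for all $I\in\cI$, and $R$ has $\GE_n$ for all $n\geq 2$.
\end{lem}
\begin{proof} Let $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(I)$. As $aR+bcR=R$, some $a+rbc$ is a unit. Multiplying on the right by $\left(\begin{smallmatrix}1&0\\rc&1\end{smallmatrix}\right)$, we may suppose that the top left entry of $h$ is a unit $w$. Any such element of $\Gamma(I)$ lies in $U^-\diag(w,w^{-1})U^+$, so it suffices to show that $\diag(w,w^{-1})\in E(I)$.

If $w=1+bc$ with $b\in I^{-2}$ and $c\in I^2$, this follows by applying the same factorisation to $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. In general, the Steinitz property shows that $I^2$ is two-generated, so $1=b_1c_1+b_2c_2$ with $b_i\in I^{-2}$ and $c_i\in I^2$. Put $\tau=b_1c_1$. The element $1-\tau+\tau w$ is comaximal with $\tau(1-\tau)$, and so is congruent modulo $\tau(1-\tau)$ to a unit $w_1$. Then $w_1\in 1+b_1c_1R$ and $ww_1^{-1}\in 1+b_2c_2R$. Hence $w$ is a product of two units of the kind already considered.

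Taking $I=R$ gives $\GE_2$, and the stability theorem then gives $\GE_n$ for $n\geq 3$.
\end{proof}

We build our domain as a union of coordinate rings of smooth varieties, forcing the required properties one at a time while a geometric obstruction survives. This general method is not new: compare Swan's Pr\"ufer domains \cite{swan} and the B\'ezout domain of H\"agg and M\"ortberg \cite{hm}. Our obstruction lies in the Chow group of a divisor. For Chow groups $\CH_k$ and their basic properties we refer to \cite[Chapters 1 and 2]{fulton}; all varieties are integral and defined over $\mathbb{Q}$.

Let $A_0=\mathbb{Q}[x,y,s]/(x^2+y^2-1)$ and $V_0=\Spec A_0$, and let $\fn$ be the invertible ideal $(x-1,y)$ of $A_0$. Suppose that $V$ is a variety of dimension $d$ with a dominant morphism to $V_0$. We write $Z_V$ for the divisor $s=0$ on $V$, and $\mathcal{N}$ for the pullback of the line bundle $\fn$, and we put
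\[\delta(V)=c_1(\mathcal{N})\cap[Z_V]\in\CH_{d-2}(Z_V).\]
The divisor $Z_{V_0}$ is the circle $x^2+y^2=1$, and $\delta(V_0)$ is minus the class of the point $(1,0)$. The circle has just one closed point at infinity, and this has degree $2$, so all its principal divisors have even degree. Hence $\delta(V_0)\neq 0$.

\begin{lem}\label{lem:survive} Suppose that $\delta(V)\neq 0$. Then $\delta(V')\neq 0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $V'\to V$ is a proper birational morphism of varieties;
\item[(ii)] $V'\to V$ is a torsor under a vector bundle;
\item[(iii)] $V'$ is the complement of the zero section in a vector bundle of rank $2$ over $V$;
\item[(iv)] $V=\Spec A$ and $V'=\Spec A[t,(a+tb)^{-1}]$, where $aA+bA=A$.
\end{enumerate}
\end{lem}
\begin{proof} (i) The cycle $[Z_{V'}]$ pushes forward to $[Z_V]$. By the projection formula, $\delta(V')$ pushes forward to $\delta(V)$.

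(ii) Flat pullback along an affine bundle is an isomorphism on Chow groups \cite[Proposition 8.6]{rost}. Applied to $Z_{V'}\to Z_V$, it takes $\delta(V)$ to $\delta(V')$.

(iii) Let $W$ be the total space of the bundle. By (ii), $\delta(W)$ is non-zero in $\CH_d(Z_W)$. The set $Z_W\setminus Z_{V'}$ has dimension $d-1$, so that by the localisation sequence, restriction to $Z_{V'}$ is injective on $\CH_d$.

(iv) By (ii), $\delta(V\times\mathbb{A}^1)$ is non-zero in $\CH_{d-1}(Z_V\times\mathbb{A}^1)$. Let $H$ be the hypersurface $a+tb=0$, and let $C$ be an irreducible component of $Z_V$. If $b$ vanishes on $C$, then $a$ is a unit on $C$, and $H$ misses $C\times\mathbb{A}^1$. Otherwise $H\cap(C\times\mathbb{A}^1)$ is the graph of $-a/b$ over the open subset of $C$ where $b\neq 0$. It is therefore a variety of dimension $d-1$, and it is the divisor of the function $a+tb$ on $C\times\mathbb{A}^1$, so its class is zero. These classes generate the kernel of restriction to $Z_{V'}$, by the localisation sequence.
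\end{proof}

\begin{lem}\label{lem:obstruction} Let $V=\Spec A$ be a variety with $A_0\subseteq A$, and put $N=\fn A$. Suppose there are invertible ideals $sA=I_0,I_1,\ldots,I_k=A$ of $A$, and elements $\lambda_i$ of its field of fractions, such that $I_{i+1}=I_i+\lambda_iNI_i^{-1}$. Then $\delta(V)=0$.
\end{lem}
\begin{proof} Let $B_i$ be the effective Cartier divisor with ideal $I_i$, so that $B_0=Z_V$ and $B_k=0$. The divisor $D_i=B_i-B_{i+1}$ is effective, with ideal $I_iI_{i+1}^{-1}$, and all these divisors are supported in $Z_V$. From
\[A=I_iI_{i+1}^{-1}+\lambda_iNI_i^{-1}I_{i+1}^{-1}\]
we see that the line bundle $\mathcal{N}\otimes\mathcal{O}(B_i+B_{i+1})$ is trivial on $D_i$. Hence, in $\CH_{d-2}(Z_V)$,
\[c_1(\mathcal{N})\cap[D_i]+(B_i+B_{i+1})\cdot([B_i]-[B_{i+1}])=0.\]
By \cite[Theorem 2.4]{fulton}, the classes $B_i\cdot[B_{i+1}]$ and $B_{i+1}\cdot[B_i]$ agree in the Chow group of the intersection of the two supports, and hence in that of $Z_V$. Summing over $i$, we obtain
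\[\delta(V)+B_0\cdot[B_0]=0.\]
The second term is $c_1(\mathcal{O}(Z_V))\cap[Z_V]$, which vanishes because $Z_V$ is principal.
\end{proof}

\begin{thm}\label{thm:example} There is a countable Pr\"ufer domain $R$, of stable rank $1$ and with the Steinitz property, which is not linked. This domain has $\GE_n$ for every $n\geq 2$, and $E(I)=\Gamma(I)$ for every invertible ideal $I$, but it has $\ID_n$ for no $n\geq 2$.
\end{thm}
\begin{proof} Call a domain $A\supseteq A_0$ {\em admissible} if $\Spec A$ is a smooth variety with $\delta(\Spec A)\neq 0$. We use Jouanolou's lemma \cite{jouanolou}: over any quasi-projective variety there is a torsor under a vector bundle whose total space is affine. We claim that each of the following tasks can be carried out in an admissible extension $A'$ of a given admissible domain $A$.

(a) {\em Given non-zero $f,g\in A$, make $(f,g)A'$ invertible.} By Hironaka's principalisation theorem \cite{hironaka}, there is a projective birational morphism from a smooth variety to $\Spec A$ on which $(f,g)$ generates an invertible ideal sheaf. Apply Jouanolou's lemma to this variety, and use Lemma~\ref{lem:survive}(i) and (ii).

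(b) {\em Given comaximal $a,b\in A$, make $a+tb$ a unit for some $t\in A'$.} This is Lemma~\ref{lem:survive}(iv).

(c) {\em Given invertible ideals $I,J$ of $A$, make $IA'\oplus JA'$ have a free direct summand of rank $1$.} The vector bundle $I\oplus J$ acquires a nowhere vanishing section when pulled back to the complement of its own zero section. Apply Jouanolou's lemma to this complement, and use Lemma~\ref{lem:survive}(iii) and (ii).

An admissible domain is countable and Noetherian, so it presents only countably many tasks. A diagonal enumeration therefore gives admissible domains $A_0\subseteq A_1\subseteq\cdots$ such that each task presented by some $A_j$ is carried out, with its data extended, at a later stage. Let $R$ be their union. By (a), $R$ is Pr\"ufer, and by (b) it has stable rank $1$. Any two invertible ideals of $R$ are extended from invertible ideals of some $A_j$, so (c) gives the Steinitz property.

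Suppose that $R$ is linked, and put $N=\fn R$. By Lemma~\ref{lem:twist} we have $sR\ch_NR$. The existence of such a chain is witnessed by finitely many elements and equations: we need generators for its terms and their inverses, the scalars $\lambda_i$, and the equations expressing invertibility and the steps. So for large $j$ there is a chain over $A_j$ as in Lemma~\ref{lem:obstruction}. This gives $\delta(\Spec A_j)=0$, a contradiction. The remaining assertions follow from Lemma~\ref{lem:sr1} and Theorem~\ref{thm:main}.
\end{proof}

Two questions are not answered by these methods. We do not know whether Corollary~\ref{cor:overrings} has a converse, that is, whether a Pr\"ufer domain all of whose overrings have trivial $\SK_1$ must have $\ID_3$. Nor do we know whether it is enough to take $I=R$ in Theorem~\ref{thm:main}(ii). In particular, while Theorem~\ref{thm:example} shows that $\GE_2$ does not imply $\ID_2$ for Pr\"ufer domains, it does not decide the corresponding question of \cite{cz2} for Dedekind domains.

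\end{document}
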